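\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Thermoelectric Transport at the Anderson Transition\\ Without a Power-Law Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the thermopower $S$ and the Lorenz number $L_0$ at a mobility edge stay finite, and when they become independent of the temperature $T$. Earlier calculations assume a power law for the transport function. We allow any bounded function and write $N(t)$ for its integral over a window of width $t$ at the edge. As $T\to0$, $S$ is bounded if and only if $N(2t)/N(t)$ is bounded. Both $S$ and $L_0$ converge if and only if $N$ is regularly varying, and the limits are then the Enderby--Barnes values. In every case $\limsup|S|\ge 2\ln2\,k_B/|e|$. We also treat the three-dimensional Anderson Hamiltonian itself, with a level broadening that vanishes no faster than a power of $T$. With no assumption on the critical behavior, we prove that neither $|S|$ nor $L_0$ tends to infinity, at any disorder and any Fermi energy inside the band.
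\end{abstract}

\section{Introduction}\label{intro}

Anderson showed in 1958 that a strong random potential can stop an electron from diffusing on a lattice \cite{anderson}. In three dimensions, localized and extended states are expected to meet at a mobility edge $E_c$, where a metal-insulator transition (MIT) takes place. Scaling theory predicts that the zero-temperature conductivity vanishes there as $|E-E_c|^\nu$ \cite{aalr,kramer}, and simulations give $\nu\approx1.57$ \cite{slevin}. This law has not been derived rigorously from the Hamiltonian. Recent preprints report absolutely continuous spectrum \cite{openai} and a positive conductivity \cite{gao} at weak disorder, but on an energy interval away from the edge.

The theory of thermoelectric effects at the MIT rests on the same power law. A divergent thermopower $S$ was proposed in Ref.~\cite{castellani}, and a finite one in Refs.~\cite{sivan,enderby}. Villagonzalo, R\"omer and Schreiber \cite{vrs} traced the divergence to a failure of the Sommerfeld expansion. At fixed electron density they found that $S$ and the Lorenz number $L_0$ tend to constants that depend only on $\nu$. Their value of $S$, about $200\,\mu$V/K, is far above the values measured in Refs.~\cite{lauinger,lakner}. They identified the assumed power law as the crucial input and as a possible cause of this discrepancy.

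Our aim is to remove that assumption. For coherent transport we find necessary and sufficient conditions for $S$ and $L_0$ to be bounded (Theorem~\ref{t1}) and to converge (Theorem~\ref{t3}). We also show that no shape of the transport function makes the critical thermopower tend to a small value (Theorem~\ref{t2}). For the Anderson Hamiltonian with broadened levels we exclude a divergence unconditionally (Theorem~\ref{t4}).

Sections~\ref{model} and \ref{linear} define the model and the transport properties, and Sec.~\ref{earlier} reviews earlier evaluations. Section~\ref{method} develops the method. The theorems are stated and proved in Sec.~\ref{results}, and Sec.~\ref{conclude} describes what remains open.

\section{The Anderson Model and Its Transport Function}\label{model}

We consider
\begin{equation}
H=\sum_j\epsilon_j|j\rangle\langle j|+\sum_{|j-l|=1}|j\rangle\langle l|
\label{ham}
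\end{equation}
on $\mathbb Z^3$, with independent $\epsilon_j$ uniform in $[-W/2,W/2]$ and $W>0$. The band is $|E|\le6+W/2$. The averaged density of states satisfies $\rho(E)\le1/W$. On each compact subinterval of the open band it is bounded below, almost everywhere, by a positive constant \cite{wegner,hislop}.

Let $X$ be the first coordinate, $v=i[H,X]$, and $G=(H-E-i\gamma)^{-1}$. A level broadening $\gamma>0$ is a standard model of inelastic scattering \cite{thouless}. Up to a constant factor, the Kubo--Greenwood transport function is
\begin{equation}
A_\gamma(E)=\mathbb E\,\langle0|v\,({\rm Im}\,G)\,v\,({\rm Im}\,G)|0\rangle
=\gamma^2\sum_j j_1^2\,\mathbb E|G_{j0}|^2 ,
\label{kubo}
\end{equation}
where $\mathbb E$ is the disorder average. The second form follows from $[X,G]=-G[X,H]G$, from ${\rm Im}\,G=\gamma G^*G$, and from the cyclicity of the trace per site.

Coherent transport is described by a $T$-independent function $A(E)$, which stands for the limit $\gamma\to0$. In this case we assume only the following.
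\begin{quote}
{\bf (E)} $A$ is measurable, nonnegative and bounded. It has bounded support and vanishes for $E>E_c$, and
\begin{equation}
N(t)=\int_{E_c-t}^{E_c}A(E)\,dE>0\qquad\text{for all }t>0 .
\end{equation}
\end{quote}
The last condition says that $E_c$ is the upper edge of the conducting energies. No continuity or monotonicity is required. A lower edge is treated by reflection, which reverses the sign of $S$.

\section{Linear Thermoelectric Response}\label{linear}

We measure $T$ in energy units and write $S=(k_B/|e|)\,s$. With chemical potential $\mu$, put
\begin{equation}
x=\frac{\mu-E}{T},\qquad k(x)=\frac1{4\cosh^2(x/2)} .
\end{equation}
Let $\langle\cdot\rangle$ be the normalized average with weight $A(E)k(x)\,dE$. The Chester--Thellung formulas \cite{chester} for the conductivity, the thermopower and the Lorenz number are
\begin{equation}
\sigma=\frac1T\int A(E)k(x)\,dE,\qquad s=\langle x\rangle,\qquad
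L_0=\langle x^2\rangle-\langle x\rangle^2 .
\label{ctkg}
\end{equation}
The thermal conductivity is $K=k_BL_0\sigma T/e^2$.

Below, $c$ and $C$ denote positive constants independent of $T$, and $F\asymp F'$ means $cF'\le F\le CF'$. We call $N$ \emph{doubling} if $N(2t)\le CN(t)$ for all $t>0$. We call it \emph{regularly varying} with index $\nu+1$ if
\begin{equation}
\lim_{t\to0}N(\lambda t)/N(t)=\lambda^{\nu+1}\qquad\text{for all }\lambda>0 .
\label{rv}
\end{equation}
Regular variation implies doubling. It allows corrections to scaling, logarithmic factors, and Mott's discontinuous edge ($\nu=0$).

\section{Earlier Evaluations of the Transport Coefficients}\label{earlier}

\subsection{The power law}

Let $\eta(z)=(1-2^{1-z})\zeta(z)$. For ${\rm Re}\,z>-1$,
\begin{equation}
M(z)=\int_0^\infty x^zk(x)\,dx=\Gamma(z+1)\,\eta(z).
\label{mellin}
\end{equation}
For $A\propto(E_c-E)^\nu$ and $\mu=E_c$, Enderby and Barnes \cite{enderby} obtained
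\begin{equation}
s_\nu=\frac{M(\nu+1)}{M(\nu)}=\frac{(\nu+1)\eta(\nu+1)}{\eta(\nu)},\qquad
L_\nu^{\rm EB}=\frac{M(\nu+2)}{M(\nu)}-s_\nu^2 .
\label{eb}
\end{equation}
The function $s_\nu$ is continuous and unbounded. It is strictly increasing, because its derivative is the covariance of $x$ and $\ln x$. The values $s_0=2\ln2$ and $s_{1/2}$ correspond to $119.5$ and $163.5\,\mu$V/K. Reference~\cite{vrs} added the $T$ dependence of $\mu$, the scaling of $s$ with $(\mu-E_c)/T$, and the limit $L_0\to\nu+1$ in the insulator.

\subsection{Later work}

The scaling functions, the figure of merit and the case of two edges were analyzed in Refs.~\cite{imry,benenti,yamamoto}, again for a power law. References~\cite{vrsm,croy} inserted a phenomenological $T$-dependent conductivity and numerical conductivity data. For general transport functions, the reading of $s$ and $L_0$ as a mean and a variance is standard \cite{mahan}. It was used in Ref.~\cite{zahn} to estimate $S$ for features broadened on the scale $T$. In Ref.~\cite{sato} it gave bounds on $L_0$ from $S$ at finitely many temperatures. To our knowledge, none of these works characterizes the limit $T\to0$ or bounds it for the Hamiltonian (\ref{ham}).

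In analysis, deducing regular variation from a convergent ratio of integral transforms is called a Mercerian theorem \cite{drasin,bi,bgt}. Such theorems need a nonvanishing condition on a Mellin transform, and we follow that strategy. Verifying the condition for the Fermi kernel is the task of Sec.~\ref{zeta}.

\section{The Analytical Method}\label{method}

\subsection{Exact relations for the temperature dependence}

Let $a(t)\ge0$ be a bounded function on $t>0$, not zero almost everywhere. In this subsection $x=t/T$, averages have the weight $k(x)a(t)\,dt$, and
\begin{equation}
Z(T)=\int_0^\infty k(t/T)\,a(t)\,dt .
\end{equation}
At $\mu=E_c$ we have $a(t)=A(E_c-t)$ and $Z=T\sigma$. Since $k'=-k\tanh(x/2)$, differentiation gives
\begin{align}
\frac{d\ln Z}{d\ln T}&=\langle x\tanh(x/2)\rangle\le s,\label{i1}\\
\frac{d(Ts)}{dT}&={\rm Cov}\big(x,\,x\tanh(x/2)\big)\le2L_0 .\label{i2}
\end{align}
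The last step uses that the derivative of $x\tanh(x/2)$ is at most $2$.

Next, $k(x/2)/k(x)\ge\cosh^2(x/4)$, and $\cosh^2(x/4)$ is a convex function of $x^2$. Jensen's inequality and $\cosh^2y\ge e^{2y}/4$ therefore give
\begin{equation}
\langle x^2\rangle^{1/2}\le2\ln\frac{4Z(2T)}{Z(T)} .
\label{i3}
\end{equation}

Our main tool compares $s(T)$ with $s_\nu$ for an arbitrary trial exponent $\nu\ge0$. Define
\begin{equation}
h_\nu(y)=y^{-\nu-1}\int_y^\infty x^\nu(x-s_\nu)k(x)\,dx,\qquad
Y_\nu(T)=T^{-\nu-1}\int_0^\infty h_\nu(t/T)\,a(t)\,dt .
\label{hdef}
\end{equation}
The construction of $h_\nu$ is that of a Stein kernel in probability theory \cite{stein}.

\begin{lemma}\label{l1}
The function $h_\nu$ is smooth on $[0,\infty)$ and $h_\nu\asymp k$. Hence $Y_\nu\asymp T^{-\nu-1}Z$. Moreover,
\begin{equation}
\frac{d\ln Y_\nu}{d\ln T}=\frac{s(T)-s_\nu}{\langle h_\nu/k\rangle},
\label{main}
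\end{equation}
and the denominator lies between two positive constants that depend only on $\nu$.
\end{lemma}

\begin{proof}
The integrand defining $h_\nu$ has total integral zero by (\ref{eb}). It changes sign once, from negative to positive. Thus $h_\nu>0$ for $y>0$, and
\[
h_\nu(y)=\int_0^1u^\nu(s_\nu-yu)\,k(yu)\,du .
\]
This shows smoothness and $h_\nu(0)>0$. As $y\to\infty$, (\ref{hdef}) gives $h_\nu/k\to1$. Hence $h_\nu\asymp k$. Differentiating (\ref{hdef}) gives
\begin{equation}
-yh_\nu'-(\nu+1)h_\nu=(y-s_\nu)\,k .
\label{ode}
\end{equation}
Therefore $T\,dY_\nu/dT=T^{-\nu-1}Z\,(s-s_\nu)$. Dividing by $Y_\nu=T^{-\nu-1}Z\langle h_\nu/k\rangle$ gives (\ref{main}).
\end{proof}

\subsection{An inequality for the Fermi kernel}\label{zeta}

We must exclude log-periodic modulations of $A$ that leave $S$ constant. They would correspond to complex solutions of $M(z+1)=s_\nu M(z)$ with ${\rm Re}\,z=\nu$.

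\begin{lemma}\label{l2}
Let $r(z)=\eta(z)/[(z+1)\eta(z+1)]$. If $z=\nu+i\omega$ with $\nu\ge1/2$ and $\omega\ne0$, then $|r(z)|<r(\nu)=1/s_\nu$. Consequently $M(z+1)\ne s_\nu M(z)$.
\end{lemma}

The proof uses these classical facts \cite{edwards}. The entire function $\xi(z)=(z-1)\pi^{-z/2}\Gamma(z/2+1)\zeta(z)$ satisfies $\xi(z)=\xi(1-z)$. Its zeros form pairs $b\pm i\tau$ with $0<b<1$ and $\tau>14$, and
\begin{equation}
\xi(z)=\xi(0)\prod_{\tau>0}\Big(1-\frac z{b+i\tau}\Big)\Big(1-\frac z{b-i\tau}\Big),\qquad
\sum_{\tau>0}\frac{2b}{b^2+\tau^2}<0.024 .
\label{had}
\end{equation}
The Riemann hypothesis is not used.

\begin{proof}
Put $\varphi(z)=(1-2^{-z})/z$. Then
\[
r(z)=\frac{\varphi(z-1)}{\varphi(z)}\,D(z),\qquad
D(z)=\frac{(z-1)\zeta(z)}{z(z+1)\zeta(z+1)} .
\]

\emph{The first factor.} For real $\lambda$, let $U=(\lambda\ln2)^2/4$, $y=\omega\ln2/2$, and
\[
J(U)=\frac{U}{\sinh^2\sqrt U}=\prod_{n\ge1}\Big(1+\frac U{n^2\pi^2}\Big)^{-2}.
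\]
Direct calculation gives
\[
\frac{|\varphi(\lambda+i\omega)|^2}{\varphi(\lambda)^2}=\frac{U+J(U)\sin^2y}{U+y^2}.
\]
The $U$ derivative of the right side has the sign of
\[
y^2+\big[J'(U)(U+y^2)-J(U)\big]\sin^2y .
\]
This expression is nondecreasing in $U$, since $J$ is log-convex and hence convex. At $U=0$ it equals $y^2-(1+y^2/3)\sin^2y$, which is nonnegative. Indeed, this is immediate for $y^2\ge3/2$, and otherwise follows from $\sin^{-2}y\ge y^{-2}+1/3$.

The ratio is thus nondecreasing in $|\lambda|$. Since $|\nu-1|\le\nu$, we obtain
\[
|\varphi(z-1)/\varphi(z)|\le\varphi(\nu-1)/\varphi(\nu).
\]
It remains to prove $|D(z)|<D(\nu)$.

\emph{The case $\nu\ge5$.} By the Euler product, $\zeta(z)/\zeta(z+1)$ is a Dirichlet series with nonnegative coefficients. Its modulus on the line ${\rm Re}\,z=\nu$ is therefore largest at $\omega=0$. Hence
\[
\frac{|D(z)|^2}{D(\nu)^2}\le
\frac{1+\omega^2/(\nu-1)^2}{(1+\omega^2/\nu^2)(1+\omega^2/(\nu+1)^2)}<1,
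\]
because $(\nu-1)^{-2}\le\nu^{-2}+(\nu+1)^{-2}$ for $\nu\ge5$.

\emph{The case $1/2\le\nu\le5$.} Write $D=PQ$ with
\[
P(z)=\frac{\xi(z)}{\xi(z+1)},\qquad
Q(z)=\frac{\Gamma((z+1)/2)}{2\sqrt\pi\,\Gamma(z/2+1)} .
\]
The function $\ell(u)=\ln(1+\omega^2/u^2)$ is decreasing and convex for $u>0$. The product formula for $\Gamma$ gives
\[
\ln\frac{Q(\nu)^2}{|Q(z)|^2}=\sum_{n\ge0}(-1)^n\ell(\nu+1+n)\ge\tfrac12\ell(\nu+1).
\]
Since $\nu\le5$, it follows that
\begin{equation}
|Q(z)|\le(1+\omega^2/36)^{-1/4}\,Q(\nu).
\label{qb}
\end{equation}
Next, $\xi(z+1)=\xi(-z)$ and (\ref{had}) give
\[
|P(z)|^2=\prod_{\tau>0}\frac{R_\tau((\nu-b)^2)}{R_\tau((\nu+b)^2)},\qquad
R_\tau(U)=[U+(\omega-\tau)^2][U+(\omega+\tau)^2].
\]
Each factor is at most one, so $|P(z)|\le1$. This bound is familiar from the theory of $\xi$; see, e.g., Ref.~\cite{lagarias}. We also have
\[
\frac{d}{dU}\,\frac{R_\tau(U)}{(U+\tau^2)^2}
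=\frac{2\omega^2(3\tau^2-U-\omega^2)}{(U+\tau^2)^3}.
\]
If $|\omega|\le23$, this is positive for $0\le U\le36$, because $3\tau^2>588$. Each factor of $|P(z)|^2$ is then at most its value at $\omega=0$. Thus $|P(z)|\le P(\nu)$, and (\ref{qb}) gives $|D(z)|<D(\nu)$.

If $|\omega|>23$, then (\ref{qb}) and $|P(z)|\le1$ give $|D(z)|<0.51\,Q(\nu)$. On the other hand,
\[
-\ln P(\nu)\le\sum_{\tau>0}\frac{4\nu b}{\tau^2}
\le10\cdot0.024\cdot\frac{197}{196}<\frac14 .
\]
Hence $D(\nu)>0.77\,Q(\nu)$, which proves the inequality.

Finally, $M(z+1)-s_\nu M(z)=\Gamma(z+2)\,\eta(z+1)\,[1-s_\nu r(z)]$, and $\eta$ has no zeros with real part greater than one.
\end{proof}

\section{Results and Discussion}\label{results}

\subsection{The chemical potential}\label{chem}

Let the Fermi energy $E_F$ lie in the open band, and put $\mu=E_F+\delta T$. The electron density exceeds its zero-temperature value by
\[
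T\int\rho(E_F+Ty)\Big[\frac1{e^{y-\delta}+1}-\mathbf 1_{y<0}\Big]dy .
\]
This increases with $\delta$. The bracket has integral $\ln(1+e^\delta)$ over $y>0$ and $-\ln(1+e^{-\delta})$ over $y<0$. By the bounds on $\rho$ in Sec.~\ref{model}, the value $\delta(T)$ that keeps the density fixed is bounded as $T\to0$. If $\rho$ is continuous at $E_F$, the integral tends to $\rho(E_F)\delta$, so $\delta(T)\to0$.

Changing $\mu$ by $\delta T$ shifts $x$ by $\delta$. Since $|k'/k|\le1$, it multiplies the normalized weight by a factor between $e^{-2|\delta|}$ and $e^{2|\delta|}$. The variance is half the mean of $(x-x')^2$ over two independent copies, so $L_0$ changes by a factor between $e^{-4|\delta|}$ and $e^{4|\delta|}$.

We may therefore work at fixed $\mu=E_F$. All boundedness statements below carry over to fixed density. So do all limits and explicit constants, if $\rho$ is continuous at $E_F$. In Theorems~\ref{t1}--\ref{t3} we assume (E) and take $\mu=E_c$, unless stated otherwise.

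\subsection{The thermopower}

\begin{theorem}\label{t1}
The following are equivalent:
\begin{itemize}
\item[(a)] $s$ is bounded as $T\to0$;
\item[(b)] $L_0$ is bounded as $T\to0$;
\item[(c)] $N$ is doubling.
\end{itemize}
When they hold, $Z(T)\asymp N(T)$ for small $T$.
\end{theorem}

\begin{proof}
We always have $Z(T)\ge k(1)N(T)$. If (c) holds, then for some $\alpha$
\begin{equation}
N(xT)\le C\max(1,x)^\alpha N(T).
\label{potter}
\end{equation}
Summing over dyadic intervals of $x$ gives $\int x^jk(x)a(t)\,dt\le C_jN(T)$ for each $j\ge0$. Thus $Z\asymp N$ and all moments are bounded, which gives (a) and (b).

Assume (b). For any $\varepsilon>0$, the weight of $t>2\varepsilon$ relative to that of $t<\varepsilon$ is $O(e^{-\varepsilon/T})$, because $N(\varepsilon)>0$. Hence $Ts=\langle t\rangle\to0$. Integrating (\ref{i2}) from $T=0$ gives (a).

Assume $s\le B$ for small $T$, with $B\ge1$. By (\ref{i1}), $Z(\lambda T)\le\lambda^BZ(T)$ for $\lambda\ge1$ and small $\lambda T$. By Markov's inequality, at least half of the weight lies in $x\le2B$. Since $k\le1/4$, this gives $Z(T)\le N(2BT)/2$. For small $t$ we conclude that
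\[
k(1)N(2t)\le Z(2t)\le(4B)^BZ(t/2B)\le\tfrac12(4B)^BN(t).
\]
For the remaining $t$, doubling holds because $N$ is positive, monotone and bounded.
\end{proof}

A finite thermopower is thus a real constraint on the transition. The essential singularity $\exp(-c\,t^{-1/2})$ predicted for the Bethe lattice \cite{mirlin} is not doubling, and it gives unbounded $S$ and $L_0$.

We next locate the limit points of $s$. Define
\[
\nu_-+1=\liminf_{t\to0}\frac{\ln N(t)}{\ln t},\qquad
\nu_++1=\limsup_{t\to0}\frac{\ln N(t)}{\ln t}.
\]
Since $A$ is bounded, $0\le\nu_-\le\nu_+\le\infty$. We set $s_\infty=\infty$.

\begin{theorem}\label{t2}
For every transport function satisfying {\rm(E)},
\begin{equation}
\liminf_{T\to0}s\le s_{\nu_-},\qquad
\limsup_{T\to0}s\ge s_{\nu_+}\ge2\ln2 .
\end{equation}
In particular, every $s_\nu$ with $\nu_-\le\nu\le\nu_+$ is a limit point of $s(T)$.
\end{theorem}

\begin{proof}
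Suppose $\limsup s<s_\nu$ for some finite $\nu$ with $0\le\nu\le\nu_+$. By (\ref{main}), $Y_\nu\ge cT^{-\varepsilon}$ for some $\varepsilon>0$. By Theorem~\ref{t1}, $N(T)\asymp T^{\nu+1}Y_\nu$. Hence $\nu_+\le\nu-\varepsilon$, a contradiction.

Suppose $\liminf s>s_\nu$ with $\nu=\nu_-<\infty$. Then (\ref{main}) gives $Y_\nu\le CT^\varepsilon$. Hence $N(T)\le Z/k(1)\le CT^{\nu+1+\varepsilon}$, which contradicts the definition of $\nu_-$.

The last statement follows from the continuity of $s(T)$.
\end{proof}

Power laws attain both bounds, and Mott's step attains $2\ln2$.

\subsection{The universal limits and the Lorenz number}

\begin{theorem}\label{t3}
The following are equivalent:
\begin{itemize}
\item[(a)] at $\mu=E_c$, both $s$ and $L_0$ have finite limits as $T\to0$;
\item[(b)] $N$ is regularly varying, with some index $\nu+1\ge1$;
\item[(c)] for one, and then for every, $E_F>E_c$, the Lorenz number has a finite limit as $T\to0$ and $\mu\to E_F$.
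\end{itemize}
The limits are then $s_\nu$ and $L^{\rm EB}_\nu$ in {\rm(a)}, and $\nu+1$ in {\rm(c)}. Whenever $(\mu-E_c)/T$ has a finite limit, $s$ and $L_0$ tend to the scaling functions of the pure power law.

Moreover, convergence of $s$ alone to a finite value of at least $s_{1/2}$ already implies {\rm(b)}.
\end{theorem}

The last clause covers all exponents $\nu\ge1/2$. This includes the range $\nu\ge2/3$ allowed by the Harris bound \cite{chayes} in scaling theory.

We use three standard results.
\begin{itemize}
\item \emph{Wiener's theorem} \cite{wiener}. Let $q\in L^1(\mathbb R)$ have a Fourier transform without real zeros. If $\phi$ is bounded and $\int q(u)\phi(u+w)\,du=0$ for all $w$, then $\phi=0$ almost everywhere.
\item \emph{Karamata's Tauberian theorem} \cite[Sec.~1.7]{bgt}. If $\int e^{-\beta t}dN(t)$ is regularly varying at $\beta=\infty$ with index $-\lambda\le0$, then $N$ is regularly varying at zero with index $\lambda$.
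\item \emph{Karamata's integration theorem} \cite[Sec.~1.5]{bgt}. If $F$ is regularly varying at zero with index $\lambda>0$, then $\int_0^tF(u)\,du/u\sim F(t)/\lambda$.
\end{itemize}

\begin{proof}
\emph{Step 1: (b) implies (a).} Let $\psi$ be smooth on $[0,\infty)$, with $\psi$ and $\psi'$ decaying exponentially. Integration by parts, (\ref{rv}) and the bound (\ref{potter}) give
\begin{equation}
\frac1{N(T)}\int\psi(t/T)\,a(t)\,dt
=-\int_0^\infty\psi'(x)\frac{N(xT)}{N(T)}\,dx
\longrightarrow(\nu+1)\int_0^\infty\psi(x)x^\nu dx .
\label{abel}
\end{equation}
The choices $\psi=x^jk(x)$ give (a) with the values (\ref{eb}). The choices $\psi=(x+\delta)^jk(x+\delta)$ give the scaling functions, by dominated convergence also when $\delta$ varies with $T$ and converges.

\emph{Step 2: $s\to s_\nu$ with $\nu\ge1/2$ implies (b).} Write $h=h_\nu$ and $Y=Y_\nu$. By (\ref{main}), $Y(\lambda T)/Y(T)\to1$ for every $\lambda>0$. By Theorem~\ref{t1}, $N$ is doubling and $N(T)\asymp T^{\nu+1}Y(T)$.

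Take any sequence $T_n\to0$ and set
\[
N_n(x)=\frac{N(xT_n)}{T_n^{\nu+1}Y(T_n)} .
\]
By (\ref{potter}), $N_n(x)\le C\max(1,x)^\alpha$. Helly's selection theorem gives a subsequence converging to a nondecreasing function $N_*$ at its continuity points. Since $Y(xT_n)/Y(T_n)\to1$, we have $N_*(x)\le Cx^{\nu+1}$ for all $x>0$.

Integration by parts in (\ref{hdef}) gives
\[
-\int_0^\infty h'(y)N_n(\lambda y)\,dy=\lambda^{\nu+1}\frac{Y(\lambda T_n)}{Y(T_n)} .
\]
By Lemma~\ref{l1} and (\ref{ode}), $h'$ is bounded and decays exponentially. We may therefore pass to the limit. Put $\phi(u)=e^{-(\nu+1)u}N_*(e^u)$ and $q(u)=-e^{(\nu+2)u}h'(e^u)$. Then $\phi$ is bounded, $q\in L^1$, and
\begin{equation}
\int q(u)\,\phi(u+w)\,du=1\qquad\text{for all real }w .
\label{conv}
\end{equation}
With $z=\nu+i\omega$,
\[
\hat q(\omega)=\int q(u)e^{i\omega u}du=(z+1)\int_0^\infty y^zh(y)\,dy .
\]
Thus $\hat q(0)>0$. For $\omega\ne0$, multiplying (\ref{ode}) by $y^z$ and integrating gives
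\[
\hat q(\omega)=\frac{z+1}{i\omega}\,\big[M(z+1)-s_\nu M(z)\big],
\]
which is nonzero by Lemma~\ref{l2}.

Wiener's theorem applied to $\phi-1/\hat q(0)$ now gives $N_*(x)=x^{\nu+1}/\hat q(0)$. This holds first almost everywhere, and then everywhere by monotonicity. The limit is the same for every subsequence, which proves (\ref{rv}).

\emph{Step 3: (a) implies (b).} By Theorem~\ref{t2}, the limit of $s$ is positive. The function $a_1(t)=t\,a(t)$ also satisfies (E), and its integral obeys $N_1(t)\le Ct^2$. Its thermopower is $\langle x^2\rangle/\langle x\rangle=s+L_0/s$, which converges. By Theorem~\ref{t2} applied to $a_1$, the limit is $s_\lambda$ for some $\lambda\ge1$.

Step 2 shows that $N_1$ is regularly varying with index $\lambda+1$. Karamata's integration theorem then gives
\[
N(t)=\frac{N_1(t)}t+\int_0^t\frac{N_1(u)}{u^2}\,du
\sim\Big(1+\frac1\lambda\Big)\frac{N_1(t)}t .
\]
This is (b), with $\nu=\lambda-1$.

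\emph{Step 4: (b) and (c) are equivalent.} If $\mu\to E_F>E_c$, then $k(x)=e^{-x}(1+o(1))$ uniformly on the support of $A$. Put $\beta=1/T$ and $F(\beta)=\int e^{-\beta t}a(t)\,dt$. Comparing variances as in Sec.~\ref{chem} gives
\[
L_0=(1+o(1))\,\beta^2(\ln F)''(\beta).
\]
Under (b), Eq.~(\ref{abel}) with $\psi=x^je^{-x}$ gives $L_0\to\nu+1$.

Conversely, let $L_0\to\lambda$. The mean energy $-(\ln F)'$ tends to zero as $\beta\to\infty$, because $N(t)>0$ for all $t>0$. Integrating from $\beta$ to infinity gives $-\beta(\ln F)'\to\lambda$. Thus $F$ is regularly varying with index $-\lambda$, and Karamata's Tauberian theorem gives (b). The bound $N(t)\le Ct$ forces $\lambda\ge1$.
\end{proof}

The constants of Refs.~\cite{enderby,vrs} are therefore the only possible joint limits of $S$ and $L_0$, whatever the transport function. Furthermore, if $L_0$ has a limit $\lambda$ in the insulator, then the critical thermopower must converge, and its limit is $s_{\lambda-1}$.

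\subsection{The electrical and thermal conductivities}

Under condition (b) of Theorem~\ref{t3}, Eq.~(\ref{abel}) gives
\begin{equation}
\sigma\sim(\nu+1)M(\nu)\frac{N(T)}T,\qquad
K\sim\frac{k_B}{e^2}L_\nu^{\rm EB}\,\sigma T .
\end{equation}
This extends the laws $\sigma\propto T^\nu$ and $K\propto T^{\nu+1}$ to every regularly varying edge.

A power law for the measured $\sigma(T)$ does not always imply a constant thermopower. Suppose $\eta(z)=0$ at $z=\nu+i\omega$ with $\nu>0$. Take $a(t)=t^\nu[1+\varepsilon\cos(\omega\ln t)]$ on $0<t<1$, with $0<\varepsilon<1$. Up to exponentially small terms, (\ref{mellin}) gives
\begin{equation}
\sigma=M(\nu)T^\nu,\qquad
s=s_\nu+\frac{\varepsilon}{M(\nu)}\,{\rm Re}\big[T^{i\omega}M(z+1)\big].
\end{equation}
Since $M(z+1)\ne0$, the thermopower has no limit. Such examples exist for $\nu=1$, with $\omega=2\pi/\ln2$, and for $\nu=1/2$, at the zeros of $\zeta$.

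Their absence for all $1/2<\nu<1$ is equivalent to the Riemann hypothesis. This is essentially Salem's criterion \cite{salem}, which involves the same Fermi kernel. By Theorem~\ref{t3}, a constant thermopower identifies the edge on the whole range $\nu\ge1/2$, with no such hypothesis.

\subsection{The Anderson Hamiltonian with broadened levels}

We now drop (E) and insert $A=A_{\gamma(T)}$ from (\ref{kubo}) into (\ref{ctkg}).

\begin{theorem}\label{t4}
Let $W>0$ and $\mu=E_F$ with $|E_F|<6+W/2$. Let $\gamma(T)$ be nondecreasing and continuously differentiable on $(0,2T_0]$, with $\gamma(T)\ge cT^p$ for some $p\ge0$. Then
\begin{gather}
\liminf_{T\to0}|s|\le s_{3p},\label{b1}\\
\limsup_{T\to0}\frac1{\ln(T_0/T)}\int_T^{T_0}\sqrt{s^2+L_0}\;\frac{dT'}{T'}
\le6(1+p)\ln2 .\label{b2}
\end{gather}
\end{theorem}

The theorem holds in particular when $E_F$ is a mobility edge. It does not use the position of the edge or any critical exponent.

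\begin{proof}
We need two properties of $A_\gamma$. First, the spectral theorem gives
\[
\gamma^2A_\gamma(E)=\iint\frac{\gamma^2}{(E-E_1)^2+\gamma^2}\,
\frac{\gamma^2}{(E-E_2)^2+\gamma^2}\,m(dE_1,dE_2),
\]
where $m(I\times I')=\mathbb E\langle0|v\mathbf 1_I(H)v\mathbf 1_{I'}(H)|0\rangle$ is a finite positive measure. Hence $\gamma^2A_\gamma(E)$ is uniformly bounded and nondecreasing in $\gamma$.

Second, $A_\gamma(E)\ge c\gamma$ for $E$ near $E_F$ and bounded $\gamma$. To see this, write the equation $(H-E-i\gamma)G=1$ at a neighbor of the origin. It expresses $G_{00}$ as a linear combination of six other entries $G_{j0}$, with bounded coefficients. Thus $|G_{00}|^2\le C\sum_{j\ne0}|G_{j0}|^2$. Cubic symmetry and the lower bound on $\rho$ then give
\[
A_\gamma\ge\frac{\gamma^2}3\sum_{j\ne0}\mathbb E|G_{j0}|^2
\ge c\gamma^2\sum_j\mathbb E|G_{j0}|^2
=c\gamma\,\mathbb E\,{\rm Im}\,G_{00}\ge c'\gamma .
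\]

Now define $Z$ and $Y_\nu$ as in Sec.~\ref{method}, using
\[
a(t,T)=\gamma(T)^2\big[A_{\gamma(T)}(E_F+t)+A_{\gamma(T)}(E_F-t)\big].
\]
The variable $t/T$ is then the absolute value of the $x$ in (\ref{ctkg}). The function $a(t,T)$ is nondecreasing in $T$. For small $T$ the two properties give
\begin{equation}
cT^{1+3p}\le Z(T)\le CT .
\label{zb}
\end{equation}

The $T$ dependence of $a$ adds a nonnegative term to $dY_\nu/dT$, because $h_\nu>0$. So (\ref{main}) becomes
\[
\frac{d\ln Y_\nu}{d\ln T}\ge\frac{\langle|x|\rangle-s_\nu}{\langle h_\nu/k\rangle}.
\]
Take $\nu=3p$. By (\ref{zb}), $Y_\nu\ge c$. If $\liminf\langle|x|\rangle$ exceeded $s_\nu$, the inequality would force $Y_\nu\to0$. This proves (\ref{b1}).

Since $a(t,T)\le a(t,2T)$, the bound (\ref{i3}) remains valid. Its left side is $\sqrt{s^2+L_0}$. Integration over $\ln T$ telescopes:
\[
\int_T^{T_0}\ln\frac{Z(2T')}{Z(T')}\,\frac{dT'}{T'}
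=C-\int_T^{2T}\ln Z(T')\,\frac{dT'}{T'}
\le C'+(1+3p)\ln2\,\ln\frac{T_0}T .
\]
The limit in (\ref{b2}) is thus at most $2\ln4+2(1+3p)\ln2=6(1+p)\ln2$.
\end{proof}

Equation (\ref{b2}) rules out $|S|\to\infty$ and $L_0\to\infty$, however slow the growth. It also shows that, on a logarithmic scale, the fraction of temperatures with $\sqrt{s^2+L_0}>B$ is asymptotically at most $6(1+p)\ln2/B$. The bound applies to localized Fermi energies too, where the broadening supplies a residual conductivity. This model of inelastic scattering does not describe variable-range hopping.

\subsection{Consequences for the critical regime}

Theorem~\ref{t2} answers the question raised in Ref.~\cite{vrs} about the power law. In coherent transport, no bounded transport function with a mobility edge makes the critical thermopower converge to less than $119.5\,\mu$V/K.

There is also a bound at each temperature. For fixed $\mu\ge E_c$, Eq.~(\ref{i1}) with $t$ measured from $\mu$ gives
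\begin{equation}
|S|\ge\frac{k_B}{|e|}\Big(1+\frac{d\ln\sigma}{d\ln T}\Big).
\end{equation}
If $\sigma$ does not fall with rising $T$, this requires $|S|\ge86\,\mu$V/K. Values near $1\,\mu$V/K in such a sample cannot be explained by reshaping the metallic side of $A$. They require conduction on both sides of the Fermi level, or physics outside this coherent description.

\section{Conclusions}\label{conclude}

We have replaced the power-law calculation of the critical thermopower by a characterization that holds for every bounded transport function. Finite $S$ and $L_0$ are equivalent to doubling of $N$. Temperature-independent $S$ and $L_0$ are equivalent to regular variation, and so is a temperature-independent Lorenz number in the insulator. For the Anderson Hamiltonian with power-law broadening, the absence of a divergence holds without any hypothesis on the transition.

Three questions remain open. First, Theorems~\ref{t1}--\ref{t3} take the existence of a bounded coherent transport function as given. We have not proved that the Hamiltonian (\ref{ham}) has one at its mobility edge, or that it is regularly varying. Second, Theorem~\ref{t4} bounds a lower limit and a logarithmic mean. It does not show that $S$ converges, and we do not claim that its constants are optimal. Third, for $0\le\nu<1/2$ our converse uses both $S$ and $L_0$, and we have not determined when $S$ alone suffices.

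\end{document}
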